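\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
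\newcommand{\s}{\mathsf{s}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Large deviations for kinetically constrained lattice gases]{Dynamical large deviations of noncooperative kinetically constrained lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dynamical large deviation principle, with the rate function of macroscopic fluctuation theory, for every noncooperative kinetically constrained lattice gas whose constraint is violated at a vanishing rate $\kappa_N\gg N^{-2}$. The result holds in every dimension and without a gradient condition, and the threshold $N^{-2}$ is sharp. For hard constraints, the same function gives the lower bound, and it gives the exact cost of every sufficiently dense path without vacuum.
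\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large deviations of kinetically constrained lattice gases on the discrete torus $\T^d_N$, $d\geq1$, with generator
\begin{equation}\label{generator}
\cL_Nf(\eta)=N^2\sum_b\big(c_b(\eta)+\kappa_N\big)\big(f(\eta^b)-f(\eta)\big),\qquad \eta\in\{0,1\}^{\T^d_N}.
\end{equation}
The sum is over the bonds $b=\{x,x+e_i\}$, and $\eta^b=\eta^{x,x+e_i}$ is obtained by exchanging the two occupation numbers. The rate $c_b$ is the translate by $x$ of a nonnegative local function $c_i$ that does not depend on $\eta_0$ and $\eta_{e_i}$. The stirring rate $\kappa_N\geq0$ tends to zero, and hard constraints correspond to $\kappa_N=0$. An exchange is \emph{legal} if $c_b(\eta)>0$. Our only further hypothesis is that the model is \emph{noncooperative}: for some cube $\Lambda_L=\{-L,\ldots,L\}^d$,
\begin{equation}\label{NC}
\begin{gathered}
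\textrm{if $\eta\in\{0,1\}^{\Z^d}$ equals one on $\Lambda_L$ and $x,x'\notin\Lambda_L$, then}\\
\textrm{$\eta^{x,x'}$ can be reached from $\eta$ by finitely many legal exchanges.}
\end{gathered}
\end{equation}
Up to the interchange of particles and holes, this includes every model with a mobile cluster in the sense of Shapira \cite{S2} (cf.\ Remark~\ref{rem_cluster} below). Examples are the models of Bertini and Toninelli \cite{BT} and the porous medium model $c_i=\eta_{-e_i}+\eta_{2e_i}$ of Gon\c{c}alves, Landim, and Toninelli \cite{GLT}.

Large deviations from a hydrodynamic limit go back to Donsker and Varadhan \cite{DV} and Kipnis, Olla, and Varadhan \cite{KOV}. Non-gradient systems were treated by Quastel \cite{Q}, Quastel, Rezakhanlou, and Varadhan \cite{QRV}, and Fathi \cite{Fa}, and general lattice gases with strictly positive rates by Bertini, Faggionato, and Gabrielli \cite{BFG}. For degenerate diffusions, Fehrman and Gess \cite{FG2} developed the theory of the skeleton equation, and Gess and Heydecker \cite{GH1,GH2} obtained large deviations around the porous medium equation for a rescaled zero-range process.

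Much less is known under kinetic constraints. For the porous medium model, which is of gradient type, the law of large numbers was proved in \cite{GLT}, for smooth positive data if $\kappa_N=0$ and for general data if $\kappa_N$ is of order $N^{\theta-2}$ with $\theta\in(0,2)$ (see also Blondel, Canc\`es, Sasada, and Simon \cite{BCSS}). The non-gradient case was left open in \cite{GLT}. For general noncooperative models, Shapira \cite{S2} proved that the diffusion coefficient is positive and pointed out the difficulty of deriving the macroscopic dynamics. To our knowledge, no dynamical large deviation principle has been proved for any degenerate model of the form \eqref{generator}, the porous medium model included.

Kinetically constrained lattice gases were introduced as models of glasses, see Ritort and Sollich \cite{RS}, and it is not evident that the macroscopic fluctuation theory of Bertini, De Sole, Gabrielli, Jona-Lasinio, and Landim \cite{MFT} applies to them. The theory presupposes that a violation of local equilibrium is superexponentially unlikely. A blocked configuration, however, has probability $e^{-O(N^d)}$, which is exactly the scale of the fluctuations to be described. We determine how much stirring is needed for the prediction to be correct.

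Fix $T>0$ and a continuous profile $\rho_*:\T^d\to(0,1)$. Let $\PP_N$ be the law of the process started from the product measure with marginals $\rho_*(x/N)$, and let $\pi^N_t=N^{-d}\sum_x\eta_x(t)\delta_{x/N}$. We view $\pi^N$ as an element of the Skorokhod space $D([0,T];\mathcal M)$, where $\mathcal M$ is the set of measures on $\T^d$ of mass at most one, with a metric $\dist$ for weak convergence. The predicted rate function is
\begin{equation}\label{intro_rate}
\cI(\rho)=S(\rho_0|\rho_*)+\frac14\inf\Big\{\int_0^T\!\!\int_{\T^d}|g|^2\;:\;\partial_t\rho=\nabla\cdot\big(D(\rho)\nabla\rho-\sigma(\rho)^{\frac12}g\big)\Big\}
\end{equation}
on paths of finite energy, and $+\infty$ elsewhere (cf.\ Definition~\ref{def_rate} below). Here $S$ is the relative entropy, $\sigma$ is the Green--Kubo mobility, $\chi(r)=r(1-r)$, and $D=\sigma/\chi$. For the porous medium model, $\sigma(r)=2r^2(1-r)$ and $D(r)=2r$.

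\begin{thm*}[Theorem~\ref{thm_ldp} below]
Assume that $N^2\kappa_N\to\infty$. Then $\pi^N$ satisfies a large deviation principle in $D([0,T];\mathcal M)$ with speed $N^d$ and good rate function $\cI$.
\end{thm*}

To state the result for hard constraints, call a translation invariant probability measure on $\{0,1\}^{\Z^d}$ \emph{reversible} if it is preserved by legal exchanges. Let $\rho_c$ be the supremum of the densities of the ergodic reversible measures that are not Bernoulli, with $\rho_c=0$ if there are none. We always have $\rho_c<1$, by Lemma~\ref{lem_reversible} below. For the one-dimensional porous medium model $\rho_c=1/3$, by the classification of Blondel \cite{Bl}. We will consider profiles $\gamma:\T^d\to[0,1]$ with
\begin{equation}\label{dense}
\essinf\gamma>0\quad\textrm{and}\quad\esssup\gamma>\rho_c.
\end{equation}
Let $\cX$ be the set of continuous paths $t\mapsto\rho_t(y)\,dy\in\mathcal M$ with $0\leq\rho\leq1$, and let $B_\ve(\rho)$ be the event $\{\sup_t\dist(\pi^N_t,\rho_t)<\ve\}$.

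\begin{thm*}[Theorems~\ref{thm_upper} and \ref{thm_lower} below]
Let $\kappa_N\to0$ be arbitrary, for instance $\kappa_N=0$. The large deviation lower bound with rate $\cI$ holds for all open sets. If $\rho\in\cX$ and $\rho_t$ satisfies \eqref{dense} for almost every $t$, then
\[
\lim_{\ve\to0}\liminf_{N\to\infty}N^{-d}\log\PP_N(B_\ve(\rho))=\lim_{\ve\to0}\limsup_{N\to\infty}N^{-d}\log\PP_N(B_\ve(\rho))=-\cI(\rho).
\]
\end{thm*}

Neither the condition on $\kappa_N$ in the first theorem nor the absence of vacuum in the second can be removed.

\begin{thm*}[Theorem~\ref{thm_fail} below]
Assume that an isolated particle has no legal jump and that $N^2\kappa_N$ does not tend to infinity. Then, for every $m\in(0,1)$, the upper bound with rate $\cI$ fails for a closed set of paths of mass at least $m$.
\end{thm*}

\begin{remark*}
The initial law is a product measure throughout, and deterministic initial configurations are not treated. For hard constraints, we do not identify the true cost of the paths that violate \eqref{dense}.
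\end{remark*}

\subsection*{Aspects of the proof and the role of solenoidal forms}
The approach of \cite{Q,BFG} meets three obstacles. The dynamics in a finite box is reducible, so the usual replacement of the current by a gradient is unavailable. The matrix $\sigma$ is not known to be smooth, so there is no classical theory for the tilted hydrodynamic equations. Finally, \eqref{intro_rate} is degenerate and in general nonconvex, so the usual convexity argument for mollifying paths does not apply.

We avoid the first two by working with local flows that use only legal exchanges and whose divergence is exactly a spatial gradient. We call them \emph{solenoidal forms}. Proposition~\ref{prop_dual} below shows that there are enough of them to recover $\sigma$ by duality. This amounts to Varadhan's decomposition of closed forms \cite{V} for degenerate rates, a case not covered by the general theorem of Bannai and Sasada \cite{BS}. A closed form on the legal exchanges extends to all exchanges, but we control the extension only in $L^p$ for $p<2$. Hypercontractivity restores the missing integrability.

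For the upper bound, we write $\cI$ as a sum of entropy, action, and energy, as in the gradient flow approach of Adams, Dirr, Peletier, and Zimmer \cite{ADPZ} and \cite{Fa}. Solenoidal forms then bound the Dirichlet form from below by the energy, with the optimal constant. For the lower bound, we drive the system along a solenoidal form whose mean current is exactly the prescribed one. The relative entropy method of Yau \cite{Y} then applies, and only the continuity of $\sigma$ is needed.

For the third obstacle we use a singular moment of the defect measure, a device that Fehrman and Gess used to control errors near vacuum in $L^1$-estimates for degenerate diffusions \cite[Section~3]{FG1}, and for the skeleton equation in \cite{FG2}. Informally, truncating a path with current $j$ at the level $\xi$ creates a source of mass at most $\mathfrak m(\xi)=\iint\delta_0(\xi-\rho)|j\cdot\nabla\rho|$, and finite cost implies that
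\[
\int_0^1\frac{\mathfrak m(\xi)}{\xi(1-\xi)}\,d\xi<\infty.
\]
The source is therefore small at suitable levels near zero and one, and an $L^1$-contraction removes it.

\subsection*{Notation}
We write $(\tau_x\eta)_z=\eta_{x+z}$, $\tau_xV=V\circ\tau_x$, $\nabla_bV=V(\eta^b)-V(\eta)$, and $c_b^N=c_b+\kappa_N$. On $\Z^d$, $|\cdot|$ is the maximum norm. Expectation under the Bernoulli measure $\nu_r$ is $E_r$. For a local function $V$,
\[
\overline V(r)=E_r[V],\qquad A_\ell V=|\Lambda_\ell|^{-1}\sum_{x\in\Lambda_\ell}\tau_xV,\qquad m_\ell=A_\ell\eta_0.
\]
A set is \emph{full} if all of its sites are occupied. We fix $\cC=\Lambda_{L+1}$, $K=|\cC|$, and $\Psi=\prod_{x\in\cC}\eta_x$. On the torus, $E$ is expectation under the uniform measure $\nu$. For a probability density $f$ we set $E^f=E[f\,\cdot\,]$ and
\[
\cD_N(f)=\frac12N^{2-d}\sum_bE\big[c_b^N(\nabla_b\sqrt f)^2\big],
\]
which is convex in $f$. A \emph{smooth field} is a finite sum $V(t,y)=\sum_k\phi_k(t,y)V^k$, with $\phi_k$ smooth on $[0,T]\times\T^d$ and $V^k$ fixed local functions or local forms. We write $\overline V(t,y,r)=E_r[V(t,y)]$ and $\Sigma_NV=N^{-d}\sum_x\tau_xV(t,x/N)$. Unlabelled integrals $\int$ and $\iint$ are over $\T^d$ and $[0,T]\times\T^d$.

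\section{Definition and properties of the mobility and the rate function}

In this section, we define the mobility, prove a dual formula for it, and write the rate function in a time-symmetric form.

A \emph{form} is a family $\alpha=(\alpha_1,\ldots,\alpha_d)$ of functions on $\{0,1\}^{\Z^d}$ with $\alpha_i(\eta^{0,e_i})=-\alpha_i(\eta)$. For $b=\{x,x+e_i\}$ we set $\alpha_b=\tau_x\alpha_i$, and $\alpha_b=\tau_x\alpha_i(t,x/N)$ if $\alpha$ is a smooth field. Let $\cH_r$ be the Hilbert space of forms, modulo those of norm zero, for the inner product
\[
\langle\alpha,\beta\rangle_r=\frac12\sum_iE_r[c_i\alpha_i\beta_i].
\]
For $p\in\R^d$ and a local function $F$, define the local forms
\[
\omega^p_i=p_i(\eta_0-\eta_{e_i})\quad\textrm{and}\quad(\partial F)_i=\sum_x\nabla_{\{0,e_i\}}\tau_xF.
\]
The \emph{mobility} is the symmetric matrix given by
\begin{equation}\label{primal}
p\cdot\sigma(r)p=\inf_F\|\omega^p+\partial F\|_r^2.
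\end{equation}
The choice $F=0$ shows that $\sigma\leq C\chi$.

\begin{definition}
A local form $\alpha$ is \emph{solenoidal} if there are local functions $h=(h_1,\ldots,h_d)$ such that
\[
\sum_ic_i\alpha_i=\sum_i(h_i-\tau_{e_i}h_i).
\]
Its \emph{mean current} is $J_\alpha(r)=\chi(r)\overline h{}'(r)$. The vector space of solenoidal forms is denoted by $\cZ$.
\end{definition}

For $\alpha\in\cZ$ and a local function $u$, antisymmetry gives
\[
\frac12\sum_iE_r[c_i\alpha_i\nabla_{\{0,e_i\}}u]=-E_r\Big[u\sum_ic_i\alpha_i\Big]=\sum_i\Cov_r(u,\tau_{e_i}h_i-h_i).
\]
Take $u=\sum_{x\in\Lambda_R}((p\cdot x)\eta_x+\tau_xF)$ with $R$ large, and use $\sum_x\Cov_r(\eta_x,h_i)=\chi(r)\overline h{}_i'(r)$. This yields
\begin{equation}\label{pairing}
\langle\alpha,\omega^p+\partial F\rangle_r=p\cdot J_\alpha(r)\quad\textrm{for all }r\in[0,1].
\end{equation}
In particular, $J_\alpha$ does not depend on the choice of $h$.

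We will use two consequences of Taylor's formula, both uniform in $\eta$. If $H$ is a smooth function and $F$ is a smooth field, then
\begin{equation}\label{taylor_U}
U_t=N^d\Sigma_N(H\eta_0+N^{-1}F)\quad\textrm{satisfies}\quad N\nabla_bU_t=(\omega^{\nabla H}+\partial F)_b+O(N^{-1}).
\end{equation}
If $\alpha=\sum_k\phi_k\alpha^{(k)}$ is a smooth field with $\alpha^{(k)}\in\cZ$, and $h=\sum_k\phi_kh^{(k)}$, then a summation by parts gives
\begin{equation}\label{taylor_alpha}
N^{1-d}\sum_bc_b\alpha_b=\Sigma_N(\nabla_y\cdot h)+O(N^{-1}).
\end{equation}

A sequence of bonds $b_1,\ldots,b_n$ defines a path $\Gamma$ by $\eta^0=\eta$ and $\eta^k=(\eta^{k-1})^{b_k}$. We set $\int_\Gamma\beta=\sum_k\beta_{b_k}(\eta^{k-1})$. A form is \emph{closed} if, almost surely, its integral vanishes along every path with $\eta^n=\eta^0$, legal or not. We take from the literature Varadhan's decomposition for the unconstrained exclusion process (Funaki, Uchiyama, and Yau \cite{FUY}; see also \cite[Appendix~3, Theorem~4.14]{KL} and \cite[Theorem~2]{BS}):
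\begin{equation}\label{varadhan}
\textrm{for $r\in(0,1)$, every closed form in $L^2(\nu_r)^d$ is an $L^2(\nu_r)^d$-limit of forms $\omega^p+\partial F$.}
\end{equation}

The following proposition is the main result of the section. The positivity of $\sigma$ is due to Shapira \cite{S2}, whose auxiliary gradient dynamics plays the role of the forms $\alpha^i$ below. For positive rates, a finite-volume dual quantity was used by Funaki, Gu, and Wang \cite{FGW}.

\begin{prop}\label{prop_dual}
Let $r\in(0,1)$. The orthogonal complement of $\cZ$ in $\cH_r$ is the closure of $\{\partial F\}$, and
\begin{equation}\label{dual}
p\cdot\sigma(r)p=\sup_{\alpha\in\cZ}\big(2p\cdot J_\alpha(r)-\|\alpha\|_r^2\big).
\end{equation}
There are $\alpha^1,\ldots,\alpha^d\in\cZ$ such that the function $h$ associated with $\alpha^i$ satisfies $\overline h(r)=r^Ke_i$ for all $r$. The matrix $\sigma$ is continuous and positive definite on $(0,1)$.
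\end{prop}

\begin{proof}
\textbf{Step 1: Flows along paths.} Let $A$ be a local event, and let the bonds $b_k=\{x_k,x_k+e_{i_k}\}$, $k\leq n$, define a legal path $\Gamma$ from every $\eta\in A$. Set $A_k=\{\eta^k:\eta\in A\}$ and $g_k=\one_{A_{k-1}}-\one_{A_k}$. The function $g_k$ is odd under the exchange at $b_k$, vanishes where $c_{b_k}=0$, and has $\overline g_k\equiv0$. Hence $c_i\alpha_i=\sum_{k:i_k=i}\tau_{-x_k}g_k$ defines a local form $\alpha$, and
\begin{equation}\label{path_flow}
\langle\alpha,\beta\rangle_r=E_r\Big[\one_A\int_\Gamma\beta\Big],\qquad\sum_ic_i\alpha_i=\one_A-\one_{A_n}+\sum_k(\tau_{-x_k}g_k-g_k).
\end{equation}
By telescoping, the last sum equals $\sum_i(h_i-\tau_{e_i}h_i)$ for local functions with $\overline h\equiv0$.

Let $\s$ be a permutation that swaps the two faces $\cC\setminus(e_i+\cC)$ and $(e_i+\cC)\setminus\cC$ and fixes all other sites. It fixes $\Lambda_L$ and maps $\{\Psi=1\}$ bijectively onto $\{\tau_{e_i}\Psi=1\}$. By \eqref{NC} and compactness, $\{\Psi=1\}$ is a finite disjoint union of local events, on each of which a single sequence of bonds leads legally from $\eta$ to $\s\eta$. Let $\alpha^i$ be the sum of the corresponding forms. The terms $\one_A-\one_{A_n}$ add up to $\Psi-\tau_{e_i}\Psi$. Therefore $\alpha^i\in\cZ$, with $\overline h(r)=r^Ke_i$ and
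\begin{equation}\label{J_i}
J_{\alpha^i}(r)=K\chi(r)r^{K-1}e_i.
\end{equation}

\textbf{Step 2: The extension.} Let $\beta\in\cH_r$ be orthogonal to $\cZ$. If the path in Step 1 is a loop for every $\eta\in A$, then $A_n=A$ and $\alpha\in\cZ$. We may replace $A$ by any local subevent, so \eqref{path_flow} shows that $\beta$ almost surely integrates to zero along all legal loops. Almost every $\eta$ has infinitely many full translates of $\cC$, and is therefore joined to $\eta^b$ by a legal path. Let $\tilde\beta_b(\eta)$ be the integral of $\beta$ along any such path. This defines a closed form $\tilde\beta$ with $\tilde\beta_i=\beta_i$ on $\{c_i>0\}$.

The cubes $z_k+\cC$, for $z_k=k(2L+3)e_1$ and $k\geq1$, are disjoint and avoid $\{0,e_i\}$. Lemma~\ref{lem_move} below gives $E_r[\tau_{z_k}\Psi\,\tilde\beta_i^2]\leq Ck^2$, where constants may depend on $r$ and $\beta$. Let $G_n$ be the event that at least a fraction $r^K/2$ of the first $2^n$ cubes is full. Averaging over $k\leq2^n$, and using Hoeffding's inequality, we obtain for some $a>0$
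\[
E_r[\one_{G_n}\tilde\beta_i^2]\leq C4^n\quad\textrm{and}\quad\nu_r(G_n^c)\leq e^{-a2^n}.
\]
The sets $G_0$ and $G_n\setminus G_{n-1}$ cover almost all configurations. By H\"older's inequality, for $q\in[1,2)$,
\begin{equation}\label{Lq}
\|\tilde\beta_i\|_{L^q(\nu_r)}\leq C\sum_{n\geq0}2^n\exp\Big(-a2^{n-1}\Big(\frac1q-\frac12\Big)\Big)\leq\frac C{2-q}.
\end{equation}

\textbf{Step 3: Hypercontractivity.} Let $P_s$ be the semigroup that resamples each site from the Bernoulli law at rate one. The two-point logarithmic Sobolev inequality, tensorization, and Gross's theorem \cite{Gr,DS} give $a'=a'(r)>0$ such that $P_s$ is a contraction from $L^{q(s)}$ to $L^2$, for $q(s)=1+e^{-a's}$ and any set of sites. Thus $P_s\tilde\beta\in L^2(\nu_r)^d$.

This form is closed. Indeed, $P_s$ commutes with translations and permutations of the sites, so $P_s\tilde\beta$ integrates to zero along every sequence of bonds whose product is the identity permutation. Its integral along a path thus depends only on the starting point $\eta$ and the permutation. A permutation that fixes $\eta$ is a product of transpositions that fix $\eta$, and each of these has integral zero because its square is the identity. By \eqref{varadhan}, $P_s\tilde\beta$ belongs to the closure $\mathcal V$ of $\{\omega^p+\partial F\}$ in $\cH_r$.

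Let $Q$ be the finite set of sites on which $c_i$ depends, and factor $P_s=P_s^QP_s^{Q^c}$. The operator $P_s^{Q^c}$ commutes with multiplication by $\one_{\{c_i>0\}}$, and $\|P_s^Q-\mathrm{Id}\|_{L^2\to L^2}\leq|Q|s$. Applying hypercontractivity for each of the finitely many values of $\eta|_Q$, and then \eqref{Lq}, we find for $s\in(0,1]$ that
\[
\|\one_{\{c_i>0\}}P_s\tilde\beta_i\|_{L^2}\leq\|\one_{\{c_i>0\}}\beta_i\|_{L^2}+|Q|s\|P_s^{Q^c}\tilde\beta_i\|_{L^2}\leq C+Cs\|\tilde\beta_i\|_{L^{q(s)}}\leq C.
\]
So $P_s\tilde\beta$ is bounded in $\cH_r$. It converges to $\tilde\beta$ in $L^1$ as $s\to0$, and hence weakly to $\beta$ in $\cH_r$. Since $\mathcal V$ is weakly closed, $\beta\in\mathcal V$.

\textbf{Step 4: The conclusion.} The forms $\omega^p$ span a finite-dimensional space, so $\beta=\omega^p+\beta'$ with $\beta'$ in the closure of $\{\partial F\}$. Pairing with the $\alpha^i$, and using \eqref{pairing} and \eqref{J_i}, gives $p=0$. The opposite inclusion follows from \eqref{pairing}. Consequently, if $\Pi_r$ is the orthogonal projection onto the closure of $\cZ$,
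\begin{equation}\label{projection}
p'\cdot\sigma(r)p=\langle\Pi_r\omega^p,\omega^{p'}\rangle_r.
\end{equation}
This implies \eqref{dual}. Positivity follows from \eqref{dual} and \eqref{J_i}. By \eqref{primal} and \eqref{dual}, $p\cdot\sigma p$ is both an infimum and a supremum of polynomials in $r$, and is therefore continuous.
\end{proof}

\begin{cor}\label{cor_fields}
Let $\rho:[0,T]\times\T^d\to(0,1)$ and $p,j:[0,T]\times\T^d\to\R^d$ be smooth, and let $\ve>0$. There are smooth fields $F$ and $\alpha$, the latter with values in $\cZ$, such that at every point
\[
J_\alpha(\rho)=j,\qquad\|\alpha\|_\rho^2\leq j\cdot\sigma(\rho)^{-1}j+\ve,\qquad\|\omega^p+\partial F\|^2_\rho\leq p\cdot\sigma(\rho)p+\ve.
\]
\end{cor}

\begin{proof}
At a given point, choose $F$ almost optimal in \eqref{primal}, and choose $\alpha^0\in\cZ$ close to $\Pi_\rho\omega^{\sigma^{-1}j}$. By \eqref{projection}, $J_{\alpha^0}(\rho)$ is close to $j$ and $\|\alpha^0\|^2_\rho$ is close to $j\cdot\sigma^{-1}j$. By continuity, the constant field $F$ and the field
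\[
\alpha=\alpha^0+\sum_i\frac{(j-J_{\alpha^0}(\rho))_i}{K\chi(\rho)\rho^{K-1}}\,\alpha^i
\]
have the three properties near that point. The properties are preserved by convex combinations, so a partition of unity gives global fields.
\end{proof}

For a measurable $\gamma:\T^d\to[0,1]$, let $[\gamma]_\delta=(\gamma\vee\delta)\wedge(1-\delta)$. If $[\gamma]_\delta\in H^1$ for all $\delta\in(0,\frac12)$, we define $\nabla\gamma=\nabla[\gamma]_\delta$ on $\{\delta<\gamma<1-\delta\}$, and we set
\[
w(\gamma)=\one_{\{0<\gamma<1\}}\frac{\sigma(\gamma)^{\frac12}\nabla\gamma}{\chi(\gamma)},\qquad D(\gamma)\nabla\gamma=\sigma(\gamma)^{\frac12}w(\gamma),\qquad\cE(\gamma)=\int|w(\gamma)|^2.
\]
Otherwise the \emph{energy} $\cE(\gamma)$ is $+\infty$. The relative entropy is
\[
S(\gamma|\rho_*)=\int\gamma\log\frac\gamma{\rho_*}+(1-\gamma)\log\frac{1-\gamma}{1-\rho_*},\qquad S(\gamma)=S(\gamma|\tfrac12).
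\]

\begin{definition}\label{def_rate}
If $\rho\in\cX$ and $\int_0^T\cE(\rho_t)\,dt<\infty$, then $\cI(\rho)$ is given by \eqref{intro_rate}, where $g\in L^2([0,T]\times\T^d;\R^d)$, the equation holds in distributions, and $\inf\emptyset=\infty$. For all other paths, $\cI=\infty$.
\end{definition}

The initial law has density $\exp(N^d\Phi(\pi^N)+o(N^d))$ with respect to $\nu$, where $\Phi$ is the continuous affine function that extends $S-S(\cdot|\rho_*)$. Our results for general $\rho_*$ therefore follow from those for $\rho_*=\frac12$. \emph{From now on $\rho_*=\frac12$}, so that $\PP_N$ is stationary and reversible.

Define the \emph{action} of $\rho\in\cX$ by $\cA(\rho)=\inf\{\iint|v|^2:\partial_t\rho+\nabla\cdot(\sigma(\rho)^{1/2}v)=0\}$. The controls are related by $g=v+w(\rho)$, and Lemma~\ref{lem_chain} below gives $\iint v\cdot w(\rho)=S(\rho_T)-S(\rho_0)$. Hence, for every $\rho\in\cX$,
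\begin{equation}\label{symmetric}
\cI(\rho)=\frac12S(\rho_0)+\frac12S(\rho_T)+\frac14\cA(\rho)+\frac14\int_0^T\cE(\rho_t)\,dt.
\end{equation}
Furthermore, by the Riesz representation theorem,
\begin{equation}\label{action}
\frac14\cA(\rho)=\sup_{H\in C^\infty}\Big(\Theta_\rho(H)-\iint\nabla H\cdot\sigma(\rho)\nabla H\Big),\qquad\Theta_\rho(H)=\int\rho_TH_T-\int\rho_0H_0-\iint\rho\,\partial_tH.
\end{equation}

\section{The upper bound}

Each term of \eqref{symmetric} has a counterpart in the $L^2$-estimate of a tilted semigroup. The entropies come from weights at the initial and final times, the action from the tilt, and the energy from the Dirichlet form. This reduces the upper bound to two static estimates, which are proved after the theorem.

\begin{thm}\label{thm_upper}
Let $\rho\in\cX$. Assume that $N^2\kappa_N\to\infty$, or that $\rho_t$ satisfies \eqref{dense} for almost every $t$. Then
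\[
\lim_{\ve\to0}\limsup_{N\to\infty}N^{-d}\log\PP_N(B_\ve(\rho))\leq-\cI(\rho).
\]
\end{thm}

\begin{proof}
\textbf{Step 1: The spectral estimate.} Let $H$, $F$, and $U_t$ be as in \eqref{taylor_U}, let $\beta=\omega^{\nabla H}+\partial F$, and let $M>0$. For smooth functions $\phi_0,\phi_T$ on $\T^d$, define
\[
W_s=\sum_x\Big(\phi_s(x/N)\eta_x-\log\frac{1+e^{\phi_s(x/N)}}2\Big),\qquad s\in\{0,T\},
\]
so that $E[e^{W_s}]=1$. Let $V_t=-MN^d\dist(\pi^N,\rho_t)$ and
\[
\Xi=\frac12W_0(\eta(0))+\frac12W_T(\eta(T))+U_T(\eta(T))-U_0(\eta(0))+\int_0^T(V_t-\partial_tU_t)(\eta(t))\,dt.
\]
By the Feynman--Kac formula, the expectation of $e^\Xi$ equals $E[e^{W_0/2}u_0]$, where $u_T=e^{W_T/2}$ and $\partial_tu+e^{-U_t}\cL_N(e^{U_t}u)+V_tu=0$. For $u\geq0$, the change of variables $\eta\mapsto\eta^b$ gives
\[
\begin{aligned}
E[ue^{-U}\cL_N(e^Uu)]&=N^2\sum_bE\big[c_b^N\big(\cosh(\nabla_bU)\,u(\eta)u(\eta^b)-u^2\big)\big]\\
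&\leq N^2\sum_bE\big[c_b^N(\cosh(\nabla_bU)-1)u^2\big]-\frac{N^2}2\sum_bE\big[c_b^N(\nabla_bu)^2\big].
\end{aligned}
\]
We apply Gr\"onwall's inequality to $E[u_t^2]$, and use \eqref{taylor_U} and $\kappa_N\to0$. The expectation of $e^\Xi$ is then at most $\exp(N^d\int_0^T\lambda_{N,M}(t)\,dt+o(N^d))$, for
\[
\lambda_{N,M}(t)=\sup_f\Big(E^f\Big[\Sigma_N\Big(\frac12\sum_ic_i\beta_i^2\Big)-M\dist(\pi^N,\rho_t)\Big]-\cD_N(f)\Big).
\]

\textbf{Step 2: The static limit.} The numbers $\lambda_{N,M}(t)$ are bounded above and nonincreasing in $M$. We claim that, for almost every $t$,
\begin{equation}\label{static}
\lim_{M\to\infty}\limsup_{N\to\infty}\lambda_{N,M}(t)\leq\int\|\beta\|^2_{\rho_t}-\frac14\cE(\rho_t).
\end{equation}
Suppose that the left side is finite. Choose $M_k,N_k\to\infty$ and almost optimal densities $f_k$ along which it is attained. Then $\cD_{N_k}(f_k)$ is bounded and $E^{f_k}[\dist(\pi^{N_k},\rho_t)]\to0$. Propositions~\ref{prop_local} and \ref{prop_energy} below now give \eqref{static}.

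\textbf{Step 3: The optimization.} Apply Chebyshev's inequality to $e^\Xi$ on $B_\ve(\rho)$, and let $N\to\infty$, $\ve\to0$, and $M\to\infty$, in this order. By Fatou's lemma and \eqref{static}, the limit in the theorem is at most
\[
-\frac12\sum_{s\in\{0,T\}}\int\Big(\phi_s\rho_s-\log\frac{1+e^{\phi_s}}2\Big)-\Theta_\rho(H)+\iint\|\omega^{\nabla H}+\partial F\|_\rho^2-\frac14\int_0^T\cE(\rho_t)\,dt.
\]
The infimum of the third term over $F$ is $\iint\nabla H\cdot\sigma(\rho)\nabla H$. To see this, enumerate the rational-valued local functions, and choose at each $(t,y)$ the best of the first $n$. Approximate the indicator functions of the resulting partition by smooth functions, boundedly and almost everywhere, and let $n\to\infty$. Optimizing over $\phi_0$, $\phi_T$, and $H$, we conclude by \eqref{symmetric} and \eqref{action}.
\end{proof}

In the next two propositions, $\gamma:\T^d\to[0,1]$ is measurable, and $f_N$ are densities, defined along a sequence $N\to\infty$, with
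\begin{equation}\label{static_hyp}
\sup_N\cD_N(f_N)<\infty\quad\textrm{and}\quad E^{f_N}[\dist(\pi^N,\gamma)]\to0.
\end{equation}
We assume that $N^2\kappa_N\to\infty$ or that $\gamma$ satisfies \eqref{dense}. The use of a mobile cluster to compare distant blocks follows \cite{GLT}.

\begin{prop}\label{prop_local}
For every smooth field $V$, we have $E^{f_N}[\Sigma_NV]\to\int\overline V(y,\gamma(y))\,dy$.
\end{prop}

\begin{proof}
\textbf{Step 1: The local limit.} Let $\eta$ have law $f_N\nu$, and let $X$ be an independent uniform site. Along a subsequence, the law of $(X/N,\tau_X\eta)$ converges to the law $\mathbf P$ of a pair $(y,\eta)\in\T^d\times\{0,1\}^{\Z^d}$. This law is invariant under translations of $\eta$. It therefore suffices to prove that, $\mathbf P$-almost surely,
\begin{equation}\label{generic}
A_\ell V\to\overline V(\gamma(y))\quad\textrm{for every local function }V.
\end{equation}

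The density $\tilde f$ of $\tau_X\eta$ is the average of the translates of $f_N$, and we write $\tilde E=E^{\tilde f}$. By convexity and translation invariance, $E[c_b^N(\nabla_b\tilde f^{1/2})^2]\leq CN^{-2}$ for every bond. Lemma~\ref{lem_move} below then gives, for $R\leq N/4$ and $x,x'\in\Lambda_R\setminus\cC$,
\begin{equation}\label{long_exchange}
E\big[\Psi\big(\tilde f^{\frac12}(\eta^{x,x'})-\tilde f^{\frac12}(\eta)\big)^2\big]\leq CR^2N^{-2}.
\end{equation}
Lemma~\ref{lem_reversible} below applies to the law of $\eta$ under $\mathbf P$. Let $r=\lim m_\ell$, and let $\Omega^+$ be the event that its alternative (A) holds.

\textbf{Step 2: The density on $\Omega^+$.} Let $\ell\leq R$ and $\Delta=m_\ell-m_R$. An exchange alters $\Delta$ by at most $2|\Lambda_\ell|^{-1}$. The change of variables $\eta\mapsto\eta^{x,x'}$, the Cauchy--Schwarz inequality, and \eqref{long_exchange} give
\[
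|\tilde E[\Psi\Delta(\eta_x-\eta_{x'})]|\leq C(RN^{-1}+\ell^{-d}).
\]
Averaging over $x\in\Lambda_\ell\setminus\cC$ and $x'\in\Lambda_R\setminus\cC$ shows that $\tilde E[\Psi\Delta^2]\leq C(RN^{-1}+\ell^{-d})$.

Take $R=\lfloor\ve N\rfloor$, and let $\gamma_\ve(y)$ be the mean of $\gamma$ on $y+[-\ve,\ve]^d$. By \eqref{static_hyp}, $\tau_Xm_R-\gamma_\ve(X/N)\to0$ in probability. Hence $\mathbf E[\Psi(m_\ell-\gamma_\ve(y))^2]\leq C(\ve+\ell^{-d})$, and so $\mathbf E[\Psi(r-\gamma(y))^2]=0$. The same holds for every translate of $\Psi$, so $r=\gamma(y)$ on $\Omega^+$. This proves \eqref{generic} on $\Omega^+$.

\textbf{Step 3: The case $N^2\kappa_N\to\infty$.} The law of $\eta$ is now a mixture of Bernoulli measures, so $\eta\equiv0$ off $\Omega^+$. Since $\mathbf E[r]=\int\gamma=\mathbf E[\gamma(y)]$, Step 2 implies that $\gamma(y)=0$ off $\Omega^+$. Thus \eqref{generic} holds there as well.

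\textbf{Step 4: The two alternatives do not coexist.} Assume from now on \eqref{dense}, and let $\delta=\essinf\gamma$. We will show that $\mathbf P(\Omega^+)=1$. Let $\cC'=(2L+3)e_1+\cC$, let $\Psi'$ be the indicator that $\cC\cup\cC'$ is full, and set
\[
G=\one_{\{A_\ell\Psi\leq\delta^K/3\}}\quad\textrm{and}\quad G'=\one_{\{A_\ell\Psi\leq2\delta^K/3\}}.
\]
By Step 2, $(A_\ell\Psi,A_\ell\Psi')\to(\gamma(y)^K,\gamma(y)^{2K})\one_{\Omega^+}$ almost surely. Therefore, as $\ell\to\infty$,
\begin{equation}\label{as_limits}
G\to1-\one_{\Omega^+},\quad\Psi G'\to0,\quad(1-G-\delta^{-2K}A_\ell\Psi')_+\to0,\quad G(m_\ell-\rho_c)_+\to0.
\end{equation}
For the rest of the proof, $o(1)$ denotes a quantity that vanishes when first $N\to\infty$ and then $\ell\to\infty$, uniformly in the site $z$.

Fix $n\geq16$, and let $|z|\leq2N/n$ be such that $z+\cC$ is disjoint from $\cC\cup\cC'$. Let $\s$ swap $\cC'$ and $z+\cC$ by $K$ transpositions. It changes $\tau_zA_\ell\Psi$ by $O(\ell^{-d})$, so that $\Psi'\tau_zG\leq(\tau_z(\Psi G'))\circ\s$ for large $\ell$. By \eqref{long_exchange} and the triangle inequality,
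\[
\tilde E[\Psi'\tau_zG]^{\frac12}\leq\tilde E[\Psi G']^{\frac12}+Cn^{-1}=Cn^{-1}+o(1).
\]
Now $\tilde E[A_\ell\Psi'\,\tau_zG]$ is the average of $\tilde E[\Psi'\tau_{z-x}G]$ over $x\in\Lambda_\ell$, and the disjointness fails for a bounded number of $x$. With \eqref{as_limits}, this gives
\[
\tilde E[(1-G)\tau_zG]\leq Cn^{-2}+o(1)\quad\textrm{for all }|z|\leq N/n.
\]
An arbitrary site $z$ is reached from the origin by points $0=z_0,\ldots,z_n=z$ with $|z_{k+1}-z_k|\leq N/n$, and $(1-G)\tau_zG\leq\sum_k(1-\tau_{z_k}G)\tau_{z_{k+1}}G$. Hence $\tilde E[(1-G)\tau_zG]\leq Cn^{-1}+o(1)$ for all $z$. We average over $z$ and let $n\to\infty$. For $Y=\Sigma_NG$, the result is
\begin{equation}\label{zero_one}
E^{f_N}[Y(1-Y)]=o(1).
\end{equation}

\textbf{Step 5: The conclusion.} By \eqref{dense}, there is a smooth $\phi:\T^d\to[0,1]$ with $a=\int\phi(\gamma-\rho_c)>0$. For every configuration,
\[
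\Sigma_N\big(\phi(m_\ell-\rho_c)\big)\leq1-Y+\Sigma_N\big(G(m_\ell-\rho_c)_+\big),
\]
and the left side tends to $a$ in probability. Multiply by $Y$ and take expectations. By \eqref{as_limits} and \eqref{zero_one}, $aE^{f_N}[Y]=o(1)$. Since $E^{f_N}[Y]=1-\mathbf P(\Omega^+)+o(1)$, we have $\mathbf P(\Omega^+)=1$.
\end{proof}

\begin{prop}\label{prop_energy}
We have $\cE(\gamma)\leq4\liminf_N\cD_N(f_N)$.
\end{prop}

\begin{proof}
Let $\cD=\liminf_N\cD_N(f_N)$, and let $\alpha=\sum_k\phi_k(y)\alpha^{(k)}$ with $\phi_k$ smooth and $\alpha^{(k)}\in\cZ$. By antisymmetry, $E^f[c_b\alpha_b]=-\frac12E[c_b\alpha_b\nabla_bf]$. Factoring $\nabla_bf$ as a difference of squares, the Cauchy--Schwarz inequality gives
\[
\Big(N^{1-d}E^f\Big[\sum_bc_b\alpha_b\Big]\Big)^2\leq4\cD_N(f)\,E^f\Big[\Sigma_N\Big(\frac12\sum_ic_i\alpha_i^2\Big)\Big].
\]
By \eqref{taylor_alpha} and Proposition~\ref{prop_local},
\begin{equation}\label{energy_test}
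\Big(\sum_k\int\nabla\phi_k\cdot\overline h{}^{(k)}(\gamma)\Big)^2\leq4\cD\int\|\alpha\|_\gamma^2.
\end{equation}
Thus $\nabla\cdot\overline h(\gamma)\in L^2$ for every solenoidal form. The forms $\alpha^i$ show that $\gamma^K\in H^1$, and hence that $\gamma\vee\delta\in H^1$ for all $\delta>0$.

The bounded vector field $Z=\overline h(\gamma)-\overline h(\gamma\vee\delta)$ has divergence in $L^2$, and it vanishes where $\theta=(\gamma-\delta)_+\in H^1$ is positive. Since $\theta Z=0$ and $Z\cdot\nabla\theta=0$, the product rule gives $\theta\,\nabla\cdot Z=0$. Therefore $\nabla\cdot\overline h(\gamma)=\overline h{}'(\gamma)\cdot\nabla\gamma$ on $\{0<\gamma<1\}$.

After an integration by parts, \eqref{energy_test} extends by density to bounded measurable $\phi_k$. If they vanish off $\{\delta<\gamma<1-\delta\}$, it implies that
\[
\int\Big(2J_\alpha(\gamma)\cdot\frac{\nabla\gamma}{\chi(\gamma)}-\|\alpha\|^2_\gamma\Big)\leq4\cD.
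\]
The space $\cZ$ is an increasing union of finite-dimensional spaces, so the supremum in \eqref{dual} can be taken over a countable set that contains zero and does not depend on $p$ and $r$. Choose at each point the best of its first $n$ elements. Letting $n\to\infty$ and $\delta\to0$, monotone convergence gives $\cE(\gamma)\leq4\cD$.
\end{proof}

We end the section with exponential tightness, using the forward-backward decomposition of Lyons and Zheng \cite{LZ}.

\begin{lem}\label{lem_tight}
For every $H\in C^\infty(\T^d)$ and $\ve>0$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}N^{-d}\log\PP_N\Big(\sup_{|t-s|\leq\delta}|\langle\pi^N_t-\pi^N_s,H\rangle|>\ve\Big)=-\infty.
\]
In particular, since $\mathcal M$ is compact, $\pi^N$ is exponentially tight.
\end{lem}

\begin{proof}
Let $M$ be the Dynkin martingale of $\langle\pi^N,H\rangle$. Let $M^*$ be the same martingale for the time-reversed process, which has the same law. Apart from jump times,
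\[
2\langle\pi_t^N-\pi_s^N,H\rangle=(M_t-M_s)-(M^*_{T-s}-M^*_{T-t}).
\]
The jumps of $M$ are $O(N^{-d-1})$, and its predictable quadratic variation grows at rate $O(N^{-d})$. By Bernstein's inequality for martingales, for large $N$ an oscillation of size $\ve$ on a fixed interval of length $2\delta$ has probability at most $2\exp(-\ve^2N^d/(C\delta))$. A union bound over $O(\delta^{-1})$ intervals finishes the proof.
\end{proof}

\section{Approximation of paths and the lower bound}

In this section $\kappa_N\to0$ is arbitrary. For a path $\rho$ with values in a compact subset of $(0,1)$ and a current $j$, we write
\[
\cost(\rho,j)=\frac14\iint\big|\sigma(\rho)^{-\frac12}\big(j+D(\rho)\nabla\rho\big)\big|^2.
\]
A pair $(\rho,j)$ is \emph{regular} if it is smooth on $[0,T]\times\T^d$, if $0<\rho<1$, and if $\partial_t\rho+\nabla\cdot j=0$. We first show that regular pairs suffice.

\begin{prop}\label{prop_dense}
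Let $\cI(\rho)<\infty$. There are regular pairs $(\rho^n,j^n)$ such that $\rho^n\to\rho$ in $C([0,T];L^1(\T^d))$ and
\[
\limsup_{n\to\infty}\big(S(\rho_0^n)+\cost(\rho^n,j^n)\big)\leq\cI(\rho).
\]
\end{prop}

\begin{proof}
Let $g$ attain the infimum in \eqref{intro_rate}, and set $w=w(\rho)$, $v=g-w$, and $j=\sigma(\rho)^{1/2}v$. Fix $\ve\in(0,\frac14)$.

\textbf{Step 1: The truncation.} Let $\mathfrak m$ be the image of the measure $\chi(\rho)|v\cdot w|\,dy\,dt$ under $\rho$, and let $\mathfrak m'$ be its Lebesgue derivative. Then
\[
\int_0^1\frac{\mathfrak m'(\xi)}{\chi(\xi)}\,d\xi\leq\|v\|_{L^2}\|w\|_{L^2}<\infty.
\]
Since $1/\chi$ is not integrable, there is $\delta\in(0,\ve)$ such that the distribution function of $\mathfrak m$ is differentiable at $\delta$ and $1-\delta$, with $2\mathfrak m'(\delta)+2\mathfrak m'(1-\delta)\leq\ve$.

Choose smooth $\vartheta_n$, equal to the identity on $[\delta,1-\delta]$, with $0\leq\vartheta_n'\leq1$, $|\vartheta_n''|\leq2n$, and $\vartheta_n'=0$ outside $(\delta-\frac1n,1-\delta+\frac1n)$. We apply \eqref{renormalized} below to $\vartheta_n$ and let $n\to\infty$. For $u=[\rho]_\delta$ and $k=\one_{\{\delta\leq\rho\leq1-\delta\}}j$, this gives
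\[
\partial_tu+\nabla\cdot k=\mu,
\]
where $\mu$ is a signed measure on $(0,T)\times\T^d$ of total variation at most $\ve$. We have $u\in C([0,T];L^2)\cap L^2([0,T];H^1)$ and $k+D(u)\nabla u=\one_{\{\delta\leq\rho\leq1-\delta\}}\sigma(u)^{1/2}g$. In particular, $\cost(u,k)\leq\frac14\|g\|_{L^2}^2$.

\textbf{Step 2: The mollification.} Reflect $u$ evenly, and $k$ and $\mu$ oddly, across $t=0$ and $t=T$. The equation is preserved because $u$ is continuous in time. Mollification in space and time gives smooth functions with
\[
\partial_t\hat u+\nabla\cdot\hat k=\hat\mu,\qquad\delta\leq\hat u\leq1-\delta,\qquad\iint|\hat\mu|\leq3\ve.
\]
As the scale of mollification vanishes, $\hat u\to u$ in $C([0,T];L^2)\cap L^2([0,T];H^1)$ and $\hat k\to k$ in $L^2$. Since $\sigma$ is continuous and positive definite on $[\delta,1-\delta]$, we can fix the scale so that $\sup_t\|\hat u_t-u_t\|_{L^1}\leq\ve$ and $\cost(\hat u,\hat k)\leq\frac14\|g\|^2_{L^2}+\ve$.

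\textbf{Step 3: The removal of the source.} Let $\tilde D$ and $\tilde a$ be smooth functions on $\R$ with values in the symmetric positive definite matrices, constant outside a compact set, and within $\ve'$ of $D$ and $\sigma^{1/2}$ on $[\frac\delta2,1-\frac\delta2]$. Let $\theta\in C_c^\infty((\frac\delta2,1-\frac\delta2);[0,1])$ equal one on $[\delta,1-\delta]$, and set $\hat g=\tilde a(\hat u)^{-1}(\hat k+\tilde D(\hat u)\nabla\hat u)$. The problem
\begin{equation}\label{smooth_skeleton}
\partial_t\tilde\rho+\nabla\cdot\tilde j=0,\qquad\tilde j=\theta(\tilde\rho)\tilde a(\tilde\rho)\hat g-\tilde D(\tilde\rho)\nabla\tilde\rho,\qquad\tilde\rho_0=\hat u_0,
\end{equation}
is uniformly parabolic with smooth data, and it has a smooth solution \cite[Chapter~V]{LSU}. The constants $\frac\delta2$ and $1-\frac\delta2$ solve the equation, so $\tilde\rho$ lies between them and $(\tilde\rho,\tilde j)$ is regular.

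The function $\hat u$ solves \eqref{smooth_skeleton} with the source $\hat\mu$. Hence $z=\tilde\rho-\hat u$ solves a linear equation $\partial_tz=\nabla\cdot(\tilde D(\tilde\rho)\nabla z+Bz)-\hat\mu$, with $z_0=0$ and a smooth vector field $B$. Whatever the size of $B$, this implies that
\[
\sup_t\|z_t\|_{L^1}\leq\iint|\hat\mu|\leq3\ve.
\]

Testing \eqref{smooth_skeleton} with $\tilde\rho$ gives $\|\nabla\tilde\rho\|_{L^2}\leq C_\delta(1+\|\hat g\|_{L^2})$, uniformly for small $\ve'$. Since $\tilde j+D\nabla\tilde\rho=\theta\tilde a\hat g+(D-\tilde D)\nabla\tilde\rho$,
\[
2\cost(\tilde\rho,\tilde j)^{\frac12}\leq\|\hat g\|_{L^2}+C_\delta\ve'(1+\|\hat g\|_{L^2}).
\]
As $\ve'\to0$, we have $\frac14\|\hat g\|^2_{L^2}\to\cost(\hat u,\hat k)$. For small $\ve'$, we conclude that $\cost(\tilde\rho,\tilde j)\leq\frac14\|g\|_{L^2}^2+2\ve$ and $\sup_t\|\tilde\rho_t-\rho_t\|_{L^1}\leq5\ve$. The proposition follows because $S$ is continuous in $L^1$.
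\end{proof}

We now realize each regular pair by a tilted dynamics. The corrector in the local equilibrium state is taken from \cite{FUY}, and the use of the relative entropy to discard blocks without a mobile cluster is taken from \cite{GLT}.

\begin{thm}\label{thm_lower}
For every open set $O\subset D([0,T];\mathcal M)$,
\[
\liminf_{N\to\infty}N^{-d}\log\PP_N(\pi^N\in O)\geq-\inf_O\cI.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop_dense}, it is enough to prove the bound $-S(\rho_0)-\cost(\rho,j)$ for a regular pair with $\rho\in O$.

\textbf{Step 1: The tilted dynamics.} Let $\lambda=\log(\rho/(1-\rho))$ and $\ve>0$. Take $F$ and $\alpha$ from Corollary~\ref{cor_fields} with $p=\nabla\lambda$, and set $\beta=\omega^{\nabla\lambda}+\partial F$. Let $\nu^t$ be the product measure with marginals $\rho(t,x/N)$, and define
\[
U_t=\log\frac{d\nu^t}{d\nu}+N^{d-1}\Sigma_NF,\qquad\tilde c_b=e^{\frac12\nabla_bU_t}\Big(c_b^N+\frac1{2N}c_b\alpha_b\Big).
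\]
The rate $\tilde c_b$ vanishes where $c_b^N$ does. Elsewhere, by \eqref{taylor_U},
\begin{equation}\label{ratio}
\frac{\tilde c_b}{c_b^N}=1+\frac1{2N}\Big(\beta_b+\frac{c_b}{c_b^N}\alpha_b\Big)+O(N^{-2}).
\end{equation}
For large $N$, let $\QQ_N$ be the law of the process with generator $\tilde\cL=N^2\sum_b\tilde c_b\nabla_b$ and initial law $\nu^0$. Let $f_t\nu$ be its law at time $t$. By the inequality $\log a\leq2(\sqrt a-1)$, \eqref{ratio}, and Young's inequality,
\[
\frac d{dt}E[f_t\log f_t]\leq2N^2\sum_bE\big[\tilde c_b\sqrt{f_t}\,\nabla_b\sqrt{f_t}\big]\leq N^d\big(C-\cD_N(f_t)\big).
\]
Therefore
\begin{equation}\label{dirichlet_bound}
\int_0^T\cD_N(f_t)\,dt\leq C.
\end{equation}

\textbf{Step 2: The relative entropy.} Let $e_N(t)=N^{-d}\Ent(f_t\nu|\nu^t)$, where $\Ent$ denotes relative entropy, and let $\psi_t=e^{U_t}$. Then $e_N(0)=0$ and $e_N=N^{-d}E[f\log(f/\psi)]+O(N^{-1})$. Since $\tilde\cL\log u\leq u^{-1}\tilde\cL u$ for $u>0$,
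\[
\frac d{dt}E\Big[f_t\log\frac{f_t}{\psi_t}\Big]\leq E^{f_t}\big[\psi_t^{-1}\tilde\cL^*\psi_t-\partial_tU_t\big],
\]
where the adjoint is taken in $L^2(\nu)$. The terms containing $c_b^N$ cancel in $\tilde\cL^*\psi$, and
\[
\psi^{-1}\tilde\cL^*\psi=-N\sum_be^{\frac12\nabla_bU}c_b\alpha_b=-N\sum_bc_b\alpha_b-\frac12\sum_bc_b\alpha_b\beta_b+O(N^{d-1}).
\]
Let $h$ be the field associated with $\alpha$. By \eqref{taylor_alpha},
\begin{equation}\label{yau}
e_N(t)\leq\int_0^tE^{f_s}[\Sigma_NV]\,ds+O(N^{-1}),\qquad V=-\nabla_y\cdot h-\frac12\sum_ic_i\alpha_i\beta_i-\partial_t\lambda\,(\eta_0-\rho).
\end{equation}

Write $J(t,y,r)=J_{\alpha(t,y)}(r)=\chi(r)\partial_r\overline h(t,y,r)$. By \eqref{pairing},
\[
\overline V(t,y,r)=-(\nabla_y\cdot\overline h)(t,y,r)-\nabla\lambda\cdot J(t,y,r)-\partial_t\lambda\,(r-\rho).
\]
We evaluate at $r=\rho(t,y)$, where $\nabla\lambda=\nabla\rho/\chi(\rho)$ and $J(t,y,\rho)=j$. The chain rule gives
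\begin{equation}\label{cancellation}
\overline V(t,y,\rho)=-\nabla\cdot\big[\overline h(t,y,\rho(t,y))\big]\quad\textrm{and}\quad\partial_r\overline V(t,y,\rho)=-\frac{\nabla\cdot j+\partial_t\rho}{\chi(\rho)}=0.
\end{equation}

\textbf{Step 3: The Gr\"onwall estimate.} Let $\Omega_\ell$ be the event that $\Lambda_\ell$ contains a full translate of $\cC$. For $V=\sum_k\phi_kV^k$, define
\[
R_\ell=\one_{\Omega_\ell}\sum_k\big|A_\ell V^k-\overline V{}^k(m_\ell)\big|\quad\textrm{and}\quad X_\ell=(m_\ell-\rho(t,y))^2+1-\one_{\Omega_\ell}.
\]
By \eqref{cancellation} and Taylor's formula, $A_\ell V\leq\overline V(t,y,\rho)+CX_\ell+CR_\ell$, with $C$ independent of $\ell$. The first term on the right integrates to zero over $\T^d$. Therefore
\begin{equation}\label{V_bound}
\Sigma_NV\leq C\Sigma_NX_\ell+C\Sigma_NR_\ell+O(\ell/N).
\end{equation}

By \eqref{dirichlet_bound} and convexity, Lemma~\ref{lem_reversible} below applies to the limit points of the average of $f_t\nu$ over time and translations. Each of their ergodic components is Bernoulli or has $R_\ell=0$. Hence
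\begin{equation}\label{R_bound}
\limsup_{N\to\infty}\int_0^TE^{f_t}[\Sigma_NR_\ell]\,dt\leq T\sup_rE_r[R_\ell]\leq C\ell^{-\frac d2}.
\end{equation}

Under $\nu^t$ and for large $\ell$, each translate of $\Omega_\ell$ fails with probability exponentially small in $|\Lambda_\ell|$, because $\rho$ is bounded below. Together with Hoeffding's inequality, this gives constants $a,C>0$, independent of $\ell$, such that for large $N$ and all $x$ and $t$,
\[
\int\exp\big(a2^d|\Lambda_\ell|\,\tau_xX_\ell(t,x/N)\big)\,d\nu^t\leq C.
\]
By a greedy coloring, $\T_N^d$ splits into $2^d|\Lambda_\ell|$ classes, within each of which the boxes $x+\Lambda_\ell$ are disjoint. H\"older's inequality and independence give $\log\int\exp(aN^d\Sigma_NX_\ell)\,d\nu^t\leq CN^d\ell^{-d}$. By the entropy inequality,
\begin{equation}\label{X_bound}
E^{f_t}[\Sigma_NX_\ell]\leq a^{-1}\big(e_N(t)+C\ell^{-d}\big).
\end{equation}
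We insert \eqref{V_bound}--\eqref{X_bound} into \eqref{yau} and apply Gr\"onwall's inequality. Letting $N\to\infty$ and then $\ell\to\infty$ shows that $\sup_te_N(t)\to0$.

Under $\nu^t$, averages of local functions concentrate exponentially at speed $N^d$. It follows that, for every smooth field $W$ and every $t$,
\begin{equation}\label{lln}
\Sigma_NW(\eta(t))\to\int\overline W(t,y,\rho(t,y))\,dy\quad\textrm{in $\QQ_N$-probability.}
\end{equation}

\textbf{Step 4: The cost.} Girsanov's formula gives
\[
\Ent(\QQ_N|\PP_N)=\Ent(\nu^0|\nu)+N^2\int_0^T\sum_bE^{f_t}\Big[\tilde c_b\log\frac{\tilde c_b}{c_b^N}-\tilde c_b+c_b^N\Big]dt.
\]
By \eqref{ratio} and $\kappa_N\to0$, the bracket multiplied by $N^2$ equals $\frac18c_b(\alpha_b+\beta_b)^2+o(1)$, uniformly. By \eqref{lln}, \eqref{pairing}, and the choice of $\alpha$ and $F$,
\[
\lim_{N\to\infty}N^{-d}\Ent(\QQ_N|\PP_N)=S(\rho_0)+\frac14\iint\big(\|\alpha\|_\rho^2+2j\cdot\nabla\lambda+\|\beta\|^2_\rho\big)\leq S(\rho_0)+\cost(\rho,j)+\ve T.
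\]
Since this entropy is $O(N^d)$, the events in Lemma~\ref{lem_tight} have vanishing $\QQ_N$-probability as $N\to\infty$ and $\delta\to0$. With \eqref{lln}, this shows that $\QQ_N(\pi^N\in O)\to1$. The inequality
\[
\log\PP_N(A)\geq-\frac{\Ent(\QQ_N|\PP_N)+\log2}{\QQ_N(A)},
\]
applied to $A=\{\pi^N\in O\}$, completes the proof as $\ve\to0$.
\end{proof}

\section{The large deviation principle and the stirring threshold}

We first combine the two bounds, and then show that the assumption on the stirring is necessary.

\begin{thm}\label{thm_ldp}
If $N^2\kappa_N\to\infty$, then $\pi^N$ satisfies a large deviation principle in $D([0,T];\mathcal M)$ with speed $N^d$ and good rate function $\cI$.
\end{thm}

\begin{proof}
The jumps of $\pi^N$ vanish uniformly as $N\to\infty$, and each site carries at most one particle. Every path outside $\cX$ therefore has a neighborhood that $\pi^N$ avoids for large $N$. At a path in $\cX$, the uniform balls form a basis of neighborhoods. Theorems~\ref{thm_upper} and \ref{thm_lower} thus show that, for every path $\rho$,
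\[
\cI(\rho)=\sup_{O\ni\rho}\Big(-\limsup_{N\to\infty}N^{-d}\log\PP_N(\pi^N\in O)\Big)=\sup_{O\ni\rho}\Big(-\liminf_{N\to\infty}N^{-d}\log\PP_N(\pi^N\in O)\Big),
\]
with suprema over open sets. Hence $\cI$ is lower semicontinuous and the weak large deviation principle holds \cite[Theorem~4.1.11]{DZ}. Exponential tightness gives the upper bound for closed sets and the compactness of the level sets \cite[Lemma~1.2.18]{DZ}.
\end{proof}

\begin{thm}\label{thm_fail}
Assume that each $c_i$ vanishes on the empty configuration and that $\liminf_NN^2\kappa_N<\infty$. For every $m\in(0,1)$ there is a closed set $\mathcal F$ of paths of mass at least $m$ such that
\[
\inf_{\mathcal F}\cI=\infty\quad\textrm{and}\quad\limsup_{N\to\infty}N^{-d}\log\PP_N(\pi^N\in\mathcal F)>-\infty.
\]
Moreover, the conclusion of Theorem~\ref{thm_upper} fails for some $\rho\in\mathcal F\cap\cX$.
\end{thm}

\begin{proof}
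We surround a blocked region by vacuum. Choose small concentric open balls $B\Subset B'$ in $(0,1)^d$, and a smooth $\phi:\T^d\to[0,\frac\pi2]$ that vanishes on $B'$ and has $\int\sin^2\phi>m$. Let $R$ be a large integer, depending only on the range of the rates. Set $\phi_x=\frac\pi2$ for $x\in R\Z^d\cap NB$ and $\phi_x=\phi(x/N)$ otherwise. Let $u_0\geq0$ be the square root of the density of the product measure with marginals $\sin^2\phi_x$. For $b=\{x,x'\}$, a direct computation gives
\[
E[(\nabla_bu_0)^2]=2\sin^2(\phi_x-\phi_{x'}).
\]
This is $O(N^{-2})$ unless $b$ meets $R\Z^d\cap NB$. In that case $c_b\nabla_bu_0\equiv0$ for large $N$, because these particles are isolated on the support of $u_0$.

Let $\mathcal G_N$ be the set of configurations in the support of $u_0$ with at least $mN^d$ particles. Let $u$ be $u_0\one_{\mathcal G_N}$ normalized in $L^2(\nu)$. The normalizing constant tends to one, and the number of particles is conserved. Therefore $-E[u\cL_Nu]\leq CN^d(1+N^2\kappa_N)$.

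Let $\cL^0$ be the generator of the process killed on leaving $\mathcal G_N$. It is symmetric, its semigroup preserves positivity, and $u^2\leq2^{N^d}\one_{\mathcal G_N}$. By the spectral theorem and Jensen's inequality,
\[
\PP_N\big(\eta(t)\in\mathcal G_N\textrm{ for all }t\leq T\big)\geq2^{-N^d}E[ue^{T\cL^0}u]\geq2^{-N^d}e^{TE[u\cL_Nu]}\geq e^{-CN^d(1+N^2\kappa_N)}.
\]
Let $\mathcal F$ be the closure of the set of empirical paths that arise from trajectories in $\mathcal G_N$, for all large $N$. The asserted lower bound follows.

A path $\rho\in\mathcal F\cap\cX$ is a limit of such paths with $N\to\infty$, so that $\rho_t=R^{-d}\one_B$ on $B'$ for every $t$. Thus $\cE(\rho_t)=\infty$, and $\cI=\infty$ on $\mathcal F$. If the conclusion of Theorem~\ref{thm_upper} held on $\mathcal F\cap\cX$, then exponential tightness and a finite covering would make $\mathcal F$ superexponentially unlikely, which is a contradiction.
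\end{proof}

\appendix

\section{Mobile clusters}

This appendix collects the consequences of \eqref{NC}. The path arguments are of the type used in \cite{BT,GLT,S2}.

\begin{remark}\label{rem_cluster}
Interchange particles and holes in \cite{S2}. A mobile cluster is then a finite set that, when full, admits the following fixed sequences of legal exchanges, for some $L$ and every unit vector $e$. One acts inside $\Lambda_L$ and translates the cluster by $e$. Another has as its product the transposition of $Le$ and $(L+1)e$.

This implies \eqref{NC}. Given neighbors $x,x+e\notin\Lambda_L$, with $e$ pointing outward if $d=1$, translate the cluster to $x-Le$ by steps that touch neither site, exchange them, and undo the translations. If $d\geq2$, these exchanges generate all transpositions of $\Lambda_L^c$. If $d=1$, it remains to link the two half-lines. A sufficiently long translation to the right carries some site $x>L$ to the left of the translated cube. There it can be exchanged with $-L-1$, after which the translation is undone.
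\end{remark}

\begin{lem}\label{lem_move}
Let $R\geq1$ and $x,x'\in\Lambda_R\setminus\cC$. There are a list of at most $CR$ bonds $b_k$ and, for each $\eta$ with $\Psi(\eta)=1$, a legal path $\Gamma(\eta)$ from $\eta$ to $\eta^{x,x'}$, such that for all functions $(a_b)$ and all $r$,
\[
E_r\Big[\Psi\Big(\int_{\Gamma}a\Big)^2\Big]\leq CR\sum_kE_r[c_{b_k}a_{b_k}^2].
\]
The constant depends only on the rates. The same holds on $\T_N^d$ for $R\leq N/4$ and large $N$.
\end{lem}

\begin{proof}
Call a permutation \emph{elementary at $z$} if it moves only sites of $z+(\Lambda_{L+3}\setminus\Lambda_L)$. By \eqref{NC} and compactness, the event that $z+\Lambda_L$ is full splits into finitely many local events, on each of which this permutation is realized by a fixed sequence of legal exchanges. Up to translation there are finitely many elementary permutations, so the number, length, and range of these sequences are bounded.

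Place marks at $x$ and $x'$, and call $z+(\Lambda_{L+2}\setminus\cC)$ the shell of $z+\cC$. Suppose that both marks are outside $z+\cC$ and that at most one is in the shell. For each unit vector $e$, there is an elementary permutation at $z$ that maps $z+\cC$ onto $z+e+\cC$, fixes each mark outside the shell, and sends a mark in the shell into the new shell. Starting from $z=0$, steer the cube in this way towards a mark outside the shell. After at most $CR$ steps, with $z\in\Lambda_R$ throughout, both marks are in the shell. Transpose them and undo all previous steps.

We have written the transposition of $x$ and $x'$ as a product of at most $CR$ elementary permutations that do not depend on $\eta$. If $\Psi(\eta)=1$, each is applied when the corresponding cube $z+\Lambda_L$ is full. For the resulting path, $\Psi\int_\Gamma a$ is a sum of at most $CR$ terms $\one_A(\eta)a_b(\s\eta)$, where $\s$ is a fixed permutation and $c_b(\s\eta)>0$ on $A$. The estimate follows from the Cauchy--Schwarz inequality, the invariance of $\nu_r$ under permutations, and the lower bound on the positive values of the rates.
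\end{proof}

The next lemma describes the possible local states. For the one-dimensional porous medium model, the more difficult classification of all stationary measures is given in \cite{Bl}.

\begin{lem}\label{lem_reversible}
We have $\rho_c\leq1-K^{-1}$. Let $\mu$ be a limit point of translation invariant measures $f_N\nu$ with $\sup_N\cD_N(f_N)<\infty$. Almost every ergodic component of $\mu$ is Bernoulli or gives no mass to $\{\Psi=1\}$. For $\mu$-almost every $\eta$, the limit $r=\lim m_\ell$ exists and exactly one of the following holds.

\emph{(A)} We have $r>0$ and $A_\ell V\to\overline V(r)$ for every local function $V$.

\emph{(B)} No translate of $\cC$ is full, and $r\leq\rho_c$.

\noindent If $N^2\kappa_N\to\infty$, then $\mu$ is a mixture of Bernoulli measures.
\end{lem}

\begin{proof}
For each bond, $E[c_b^N(\nabla_b\sqrt{f_N})^2]\leq CN^{-2}$. For local $V$, the Cauchy--Schwarz inequality gives
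\[
|E^{f_N}[c_b\nabla_bV]|\leq CN^{-1}\quad\textrm{and}\quad\kappa_N^{\frac12}|E^{f_N}[\nabla_bV]|\leq CN^{-1}.
\]
Thus $\mu$ is reversible. If $N^2\kappa_N\to\infty$, it is exchangeable and de Finetti's theorem applies. The ergodic component of $\eta$ is determined by spatial averages, which an exchange does not alter. Almost every component $\mu'$ is therefore reversible.

Let $\mu'$ be ergodic and reversible, with $\mu'(\Psi=1)>0$. Almost every configuration has infinitely many full cubes. By \eqref{NC}, the configuration space is, up to a null set, a countable disjoint union of sets on each of which $\eta\mapsto\eta^b$ is a fixed composition of legal exchanges. Hence $\mu'(A^b)\geq\mu'(A)$ for all Borel sets $A$, with equality because the exchange is an involution. So $\mu'$ is exchangeable and ergodic, and therefore Bernoulli.

If instead $\mu'(\Psi=1)=0$, then $\mu'$ is either $\nu_0$ or not Bernoulli, and its density is at most $\rho_c$. The inequality $\Psi\geq1-\sum_{x\in\cC}(1-\eta_x)$ shows that the density is also at most $1-K^{-1}$, which proves the bound on $\rho_c$. The alternatives follow from the ergodic theorem.
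\end{proof}

\section{The chain rule}

A path of finite energy need not belong to $L^2([0,T];H^1)$. We therefore justify the chain rule by the convexity argument of Alt and Luckhaus \cite{AL}.

\begin{lem}\label{lem_chain}
Let $\rho\in\cX$ satisfy $\int_0^T\cE(\rho_t)\,dt<\infty$ and $\partial_t\rho+\nabla\cdot j=0$, where $j=\sigma(\rho)^{1/2}v$ and $v\in L^2$. Then $\rho\in C([0,T];L^2(\T^d))$. For every $\vartheta\in C^2([0,1])$ with $\vartheta''$ compactly supported in $(0,1)$,
\begin{equation}\label{renormalized}
\partial_t\vartheta(\rho)+\nabla\cdot(\vartheta'(\rho)j)=\vartheta''(\rho)\chi(\rho)\,v\cdot w(\rho)
\end{equation}
in distributions. Furthermore, $S(\rho_T)-S(\rho_0)=\iint v\cdot w(\rho)$.
\end{lem}

\begin{proof}
By linearity we may assume that $\vartheta$ is convex. Since $\sigma$ is bounded below on compact subsets of $(0,1)$, we have $\vartheta'(\rho)\in L^2([0,T];H^1)$. By weak continuity, $\rho_t-\rho_s=-\nabla\cdot\int_s^tj$ for all $s$ and $t$. Convexity gives
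\[
\vartheta'(\rho_t)(\rho_{t+\tau}-\rho_t)\leq\vartheta(\rho_{t+\tau})-\vartheta(\rho_t)\leq\vartheta'(\rho_{t+\tau})(\rho_{t+\tau}-\rho_t).
\]
Multiply by $\phi/\tau$, for a test function $\phi\geq0$, and integrate. As $\tau\downarrow0$, both outer terms converge to $\iint j\cdot\nabla(\phi\vartheta'(\rho))$. This proves \eqref{renormalized}.

It follows that $\int\vartheta(\rho_t)$ agrees almost everywhere with an absolutely continuous function $Y(t)$. Weak lower semicontinuity gives $\int\vartheta(\rho_s)\leq Y(s)$ for every $s$. Conversely, let $I\subset[0,T]$ be an interval with endpoint $s$. By convexity,
\[
\frac1{|I|}\int_IY(t)\,dt-\int\vartheta(\rho_s)\leq\frac1{|I|}\int_I\int\vartheta'(\rho_t)(\rho_t-\rho_s)\,dy\,dt\leq\|\nabla\vartheta'(\rho)\|_{L^2(I\times\T^d)}\|j\|_{L^2(I\times\T^d)},
\]
which vanishes as $|I|\to0$. Thus $\int\vartheta(\rho_t)=Y(t)$ for every $t\in[0,T]$.

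Approximating $r\mapsto r^2$ uniformly by such functions $\vartheta$ shows that $\|\rho_t\|_{L^2}$ is continuous, and hence that $\rho\in C([0,T];L^2)$. Finally, take $0\leq\chi\vartheta''\uparrow1$ with $\vartheta(\frac12)=\vartheta'(\frac12)=0$. Then $\vartheta$ converges uniformly to the integrand of $S$, and dominated convergence gives the last assertion.
\end{proof}

\end{document}
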